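# Quantum ergodicity for a point scatterer on the 3-torus, without Duke's or Siegel's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yesha proved that almost all new eigenfunctions of a point scatterer on the standard three-dimensional torus equidistribute in phase space. We give a short, self-contained proof that covers every interlacing sequence of eigenvalues. Each matrix element is bounded by a quotient that depends only on the nearest Laplace eigenvalue. Poisson summation shows that the numerator is small on average. Euclid's algorithm for quaternions shows that the denominator is usually larger.

## 1. The theorem

Let $\mathbb T^3=\mathbb R^3/2\pi\mathbb Z^3$ and $x_0\in\mathbb T^3$. Put
$$r(n)=\#\{\xi\in\mathbb Z^3:|\xi|^2=n\},\qquad \mathcal N=\{n:r(n)>0\}=\{0=n_0<n_1<\cdots\}.$$
For real $\lambda\notin\mathcal N$, let $g_\lambda=G_\lambda/\|G_\lambda\|_2$, where
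$$G_\lambda(x)=(\Delta+\lambda)^{-1}\delta_{x_0}=-\frac1{8\pi^3}\sum_{\xi\in\mathbb Z^3}\frac{e^{i\xi\cdot(x-x_0)}}{|\xi|^2-\lambda}.$$
A sequence $\Lambda=\{\lambda_j\}$ is *interlacing* if $\lambda_0<n_0<\lambda_1<n_1<\cdots$.

Let $\mu$ be the uniform probability measure on $S^*\mathbb T^3=\mathbb T^3\times S^2$. Write $\omega(\xi)=\xi/|\xi|$ for $\xi\ne0$, and let $\omega(0)$ be any fixed unit vector. A symbol $a\in C^\infty(S^*\mathbb T^3)$ acts on $f=\sum\hat f(\xi)e^{i\xi\cdot x}$ by
$$\operatorname{Op}(a)f(x)=\sum_{\xi\in\mathbb Z^3}a(x,\omega(\xi))\,\hat f(\xi)\,e^{i\xi\cdot x}.$$
Any other smooth choice of symbol at $\xi=0$ changes the matrix elements below by $O(|\hat g_\lambda(0)|)=O(1/\lambda)$, so this convention does not matter.

**Theorem** (Yesha [Y2, Theorem 1.2]). *Every interlacing sequence $\Lambda$ has a subset $\Lambda_\infty$ of density one such that, for all $a\in C^\infty(S^*\mathbb T^3)$,*
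$$\langle\operatorname{Op}(a)g_\lambda,g_\lambda\rangle\longrightarrow\int a\,d\mu\qquad(\lambda\to\infty,\ \lambda\in\Lambda_\infty).\tag{1}$$

For each extension parameter $\phi\in(-\pi,\pi)$, the new eigenvalues of the point scatterer at $x_0$ form an interlacing sequence, with eigenfunctions $g_\lambda$. Quantum ergodicity for the scatterer [Y2, Theorem 1.1] is therefore a special case.

## 2. Previous work and what is new

The only earlier proof I know is Yesha's. It has three main inputs:

- The bound of Duke [D], based on work of Iwaniec [I], for Weyl sums over lattice points on a sphere.
- Siegel's ineffective lower bound [Si] for $L(1,\chi)$, combined with Gauss's formula for $r(n)$.
- Yesha's earlier proof of equidistribution in position space [Y1]. This truncates the Green's function, counts lattice points in spherical strips, and separates cases according to powers of $4$.

Kurlberg and Ueberschär [KU] proved the two-dimensional analogue. Kurlberg and Rosenzweig [KR] showed that an exceptional subsequence must be allowed in (1).

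**What is new is a proof of the full theorem that uses none of these three inputs.** We bound the matrix elements of the untruncated Green's function by $E(m)/r(m)$, where $m$ is the element of $\mathcal N$ nearest to $\lambda$. This bound does not otherwise involve $\lambda$, so we can average over $m$. The numerator is $O(m^{1/4})$ on average, and the denominator is at least $m^{0.32}$ for almost all $m\in\mathcal N$. Both facts have short proofs, given in full below.

Beyond basic analysis, we quote only the following textbook facts.

1. Positive integers congruent to $1$ or $2$ modulo $4$ belong to $\mathcal N$ [Se, Ch. IV, Appendix].
2. Chebyshev's bound $\pi(Y)\gg Y/\log Y$ [HW, Ch. XXII].
3. One-sided ideals of the Hurwitz quaternions are principal, by Euclid's algorithm [HW, Ch. XX].
4. Every orbit in the upper half-plane of the group generated by $z\mapsto z+1$ and $z\mapsto-1/z$ meets $\{\operatorname{Im}z\ge1/2\}$ [Se, Ch. VII, §1].
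5. Homogeneous harmonic polynomials span a dense subspace of $C(S^2)$ [SW, Ch. IV, §2].

**Credit.** Lemma 1 is classical, and its proof is Hecke's argument. Lemma 2 combines Venkov's quaternion construction (see [EMV]) with a variance computation in the style of Turán. The test symbols and the use of the nearest eigenvalue come from [Y1, Y2]. Comparing a mean square of Weyl sums with the typical multiplicity is also the strategy of [KU] in dimension two.

Yesha's deeper inputs give more information about the exceptional set than the theorem asserts. His set is explicit and has $O(X^{1/2}\log X)$ elements up to $X$, while our bound is $O(X^{0.95})$.

Implied constants below may depend on the symbol under discussion, but not on $\lambda$ or $X$.

## 3. Weyl sums are small on average

**Lemma 1.** *Let $P$ be a homogeneous harmonic polynomial on $\mathbb R^3$ of degree $l\ge1$, and put $W(n)=\sum_{|\xi|^2=n}P(\omega(\xi))$. Then for $X\ge1$,*
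$$\sum_{0\le n\le X}|W(n)|\ll X^{5/4}.$$

*Proof.* Put $k=l+3/2$. For $z=t+iy$ with $y>0$, let $f_z(\xi)=P(\xi)e^{\pi iz|\xi|^2}$. The Fourier transform of $f_z$, taken with kernel $e^{-2\pi i\xi\cdot\eta}$, is
$$\widehat{f_z}=i^{-l}(z/i)^{-k}f_{-1/z}.\tag{2}$$
Indeed, the mean value property gives $\int P(\xi)e^{-\pi(\xi-u)\cdot(\xi-u)}d\xi=P(u)$ for real $u$, hence for complex $u$. Taking $u=-i\eta$ gives (2) at $z=i$. Scaling and analytic continuation give it for all $z$.

With $h=(\frac12,\frac12,\frac12)$ and sums over $\xi\in\mathbb Z^3$, define
$$A(z)=\sum f_z(\xi),\qquad B(z)=\sum(-1)^{\xi_1+\xi_2+\xi_3}f_z(\xi),\qquad C(z)=\sum f_z(\xi+h).$$
The shift $z\mapsto z+1$ exchanges $A$ and $B$. It preserves $|C|$, because $|\xi+h|^2\in\frac34+2\mathbb Z$. By Poisson summation and (2),
$$(|A|,|B|,|C|)(-1/z)=|z|^k\,(|A|,|C|,|B|)(z).$$
Hence $y^{k/2}(|A|+|B|+|C|)$ is invariant under both maps. Since $P(0)=0$, this function is $O(y^{k/2}e^{-3\pi y/4})$ for $y\ge1/2$. By fact 4 it is bounded on the whole half-plane.

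Now $A(z)=\sum_{n\ge1}n^{l/2}W(n)e^{\pi inz}$, so Parseval's identity gives
$$\sum_{n\ge1}n^l|W(n)|^2e^{-2\pi ny}=\frac12\int_0^2|A(t+iy)|^2\,dt\ll y^{-k}.$$
Taking $y=1/X$ gives $\sum_{X/2<n\le X}|W(n)|^2\ll X^{3/2}$. Apply Cauchy–Schwarz and sum over dyadic ranges. ∎

## 4. Most spheres with one lattice point have many

**Lemma 2.** *All but $O(X^{5/6})$ of the integers $n\in\mathcal N\cap[1,X]$ satisfy $r(n)\ge n^{0.32}$.*

*Proof.* We may assume that $X$ is large. Put $Y=X^{1/3}$. Let $p,q$ range over the odd primes up to $Y$, and let $K$ be the number of these primes. Say that $p$ *splits* for $n$ if $-n$ is a nonzero square modulo $p$.

Let $\mathcal H$ be the ring of Hurwitz quaternions, whose four coordinates lie all in $\mathbb Z$ or all in $\mathbb Z+\frac12$. For $\alpha\in\mathcal H$, both $|\alpha|^2$ and $2\operatorname{Re}\alpha$ are integers. We identify $\mathbb Z^3$ with the elements of $\mathcal H$ of real part zero. Given $n\in\mathcal N\cap[1,X]$, fix $\xi\in\mathbb Z^3$ with $|\xi|^2=n$.

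*Step 1: each split prime gives a lattice point.* If $p$ splits, choose $b\in\mathbb Z$ with $p\mid b^2+n$. Since $p\nmid2b$, we can arrange $p^2\nmid b^2+n$ by replacing $b$ with $b+p$ if necessary. By fact 3, there is $\alpha_p\in\mathcal H$ with
$$\mathcal Hp+\mathcal H(b+\xi)=\mathcal H\alpha_p.$$
The integer $|\alpha_p|^2$ divides both $p^2$ and $|b+\xi|^2=b^2+n$, so it divides $p$. Writing $\alpha_p=up+v(b+\xi)$ with $u,v\in\mathcal H$ shows that $|\alpha_p|^2\equiv|v|^2(b^2+n)\equiv0\pmod p$. Thus $|\alpha_p|^2=p$.

Since $\xi$ commutes with $p$ and $b+\xi$, the ideal is stable under right multiplication by $\xi$. Therefore
$$\eta_p:=\alpha_p\,\xi\,\alpha_p^{-1}\in\mathcal H.$$
Conjugating by $\alpha_p$ preserves real part and norm, so $\eta_p\in\mathbb Z^3$ and $|\eta_p|^2=n$.

*Step 2: these points are usually distinct.* Suppose $\eta_p=\eta_q$ with $p\ne q$. Then $\gamma=\bar\alpha_q\alpha_p$ commutes with $\xi$, so the vector $\gamma-\bar\gamma\in\mathbb Z^3$ is parallel to $\xi$. This vector is nonzero, since otherwise $\gamma$ would be an integer with $\gamma^2=pq$. Its length is at most $2|\gamma|\le2Y$.

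So the primitive lattice vector in the direction of $\xi$ has squared length $s\le4Y^2$, and $n=d^2s$ for some integer $d$. The number of such $n\le X$ is at most
$$\sum_{1\le s\le4Y^2}\sqrt{X/s}\le4Y\sqrt X=4X^{5/6}.$$

*Step 3: many primes usually split.* For all integers $n$, put
$$u_p(n)=\mathbf 1_{\{p\text{ splits for }n\}}-\frac{p-1}{2p}.$$
This function has period $p$, mean zero, and absolute value at most $1$. For $p\ne q$, the Chinese remainder theorem shows that $u_pu_q$ sums to zero over any $pq$ consecutive integers. Since $pq\le Y^2$ and $K\le Y$,
$$\sum_{1\le n\le X}\Big(\sum_pu_p(n)\Big)^2\le KX+K^2Y^2\le2KX.$$
If fewer than $K/4$ primes split for $n$, then $\sum_pu_p(n)\le K/4-K/3=-K/12$. By fact 2, this happens for only $O(X/K)=O(X^{2/3}\log X)$ integers $n\in[1,X]$.

Outside the exceptional sets of Steps 2 and 3, we have $r(n)\ge K/4\ge X^{0.32}$, again by fact 2. ∎

## 5. A bound depending only on the nearest eigenvalue

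For $\lambda>1$ with $\lambda\notin\mathcal N$, let $m(\lambda)$ be the element of $\mathcal N$ nearest to $\lambda$, taking the smaller one in case of a tie. Then $m(\lambda)\ge1$, and $|m(\lambda)-\lambda|\le3/2$ by fact 1.

A *mode* is a nonconstant symbol $a(x,\omega)=e^{i\zeta\cdot x}P(\omega)$, where $\zeta\in\mathbb Z^3$ and $P$ is a homogeneous harmonic polynomial with $|P|\le1$ on $S^2$. Every mode has $\int a\,d\mu=0$.

**Lemma 3.** *For every mode $a$ there is a function $E_a\ge0$ on the positive integers such that, for all $\lambda>1$ outside $\mathcal N$ and all $X\ge1$,*
$$|\langle\operatorname{Op}(a)g_\lambda,g_\lambda\rangle|\le16\,\frac{E_a(m(\lambda))}{r(m(\lambda))},\qquad\quad\sum_{1\le m\le X}E_a(m)\ll X^{5/4}.$$

*Proof.* Write $m=m(\lambda)$, and put
$$w(t)=\frac1{1+|t|},\qquad c(n)=\frac{m-\lambda}{n-\lambda}\quad(n\in\mathcal N).$$
Since $m$ is nearest to $\lambda$, we have $|c(n)|\le1$ and $|n-m|\le2|n-\lambda|$. The second inequality gives $|n-m|\,|c(n)|\le3$. Hence
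$$c(m)=1,\qquad|c(n)|\le4w(n-m).\tag{3}$$
The function $g_\lambda$ is a multiple of $\sum c(|\xi|^2)e^{i\xi\cdot(x-x_0)}$, so
$$\langle\operatorname{Op}(a)g_\lambda,g_\lambda\rangle=e^{i\zeta\cdot x_0}\,\frac{\sum_\xi P(\omega(\xi))\,c(|\xi|^2)\,c(|\xi+\zeta|^2)}{\sum_\xi c(|\xi|^2)^2}.$$
By (3), the denominator is at least $r(m)$, and the first assertion holds with
$$E_a(m)=\begin{cases}\displaystyle\sum_{n\ge0}|W(n)|\,w(n-m)^2,&\zeta=0,\\[3mm]\displaystyle\sum_{\xi\in\mathbb Z^3}w(|\xi|^2-m)\,w(|\xi+\zeta|^2-m),&\zeta\ne0.\end{cases}$$

We now sum over all integers $1\le m\le X$, and may assume $X\ge|\zeta|^2$. If $|\xi|^2>9X$, then both $|\xi|^2-m$ and $|\xi+\zeta|^2-m$ are at least $|\xi|^2/3$. Also $|W(n)|\le r(n)$. So in either case the terms with $n>9X$ or $|\xi|^2>9X$ contribute $\ll X\sum_{\xi\ne0}|\xi|^{-4}\ll X$.

If $\zeta=0$, the remaining terms contribute $\ll\sum_{n\le9X}|W(n)|\ll X^{5/4}$, by Lemma 1.

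Suppose $\zeta\ne0$, say $\zeta_1\ne0$. Given integers $s$ and $t$, every $m$ is at distance at least $|s-t|/2$ from one of them. Cauchy–Schwarz therefore gives
$$\sum_{m\in\mathbb Z}w(s-m)w(t-m)\le2\|w\|_{\ell^2(\mathbb Z)}\Big(\sum_{|j|\ge|s-t|/2}w(j)^2\Big)^{1/2}\ll w(s-t)^{1/2}.$$
So the remaining terms contribute
$$\ll\sum_{|\xi|^2\le9X}w\big(2\xi\cdot\zeta+|\zeta|^2\big)^{1/2}.$$
There are $O(X)$ choices of $(\xi_2,\xi_3)$. For each of them, the argument of $w$ runs through $O(\sqrt X)$ distinct integers, so the sum over $\xi_1$ is $O(X^{1/4})$. The total is again $O(X^{5/4})$. ∎

## 6. Proof of the theorem

**The density-one set.** In each degree, choose a basis of the homogeneous harmonic polynomials, normalized by $|P|\le1$ on $S^2$. List the resulting modes as $a_1,a_2,\dots$. By Lemma 3 there are constants $C_j>0$ with $\sum_{m\le X}E_{a_j}(m)\le C_jX^{5/4}$ for all $X\ge1$. Put
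$$E=\sum_{j\ge1}\frac{E_{a_j}}{2^jC_j},\qquad\text{so that}\qquad\sum_{1\le m\le X}E(m)\le X^{5/4}.$$
Call a positive $m\in\mathcal N$ *good* if
$$E(m)\le m^{0.3}\qquad\text{and}\qquad r(m)\ge m^{0.32}.$$
By Markov's inequality on dyadic ranges, the first condition fails for $O(X^{0.95})$ integers $m\le X$. By Lemma 2, the second fails for $O(X^{5/6})$ elements of $\mathcal N\cap[1,X]$.

Define
$$\Lambda_\infty=\{\lambda\in\Lambda:\ \lambda>1\text{ and }m(\lambda)\text{ is good}\}.$$
By interlacing, each $m$ equals $m(\lambda)$ for at most two $\lambda\in\Lambda$. So $\Lambda\setminus\Lambda_\infty$ has $O(X^{0.95})$ elements up to $X$. By fact 1, $\Lambda$ has $\gg X$ elements up to $X$. Hence $\Lambda_\infty$ has density one in $\Lambda$.

**Convergence for modes.** For $\lambda\in\Lambda_\infty$ and every $j$, Lemma 3 gives
$$|\langle\operatorname{Op}(a_j)g_\lambda,g_\lambda\rangle|\le16\cdot2^jC_j\,m(\lambda)^{-0.02},$$
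which tends to zero as $\lambda\to\infty$. Since $\operatorname{Op}(1)$ is the identity, (1) holds for every finite linear combination of $1,a_1,a_2,\dots$.

**Convergence for all symbols.** Expand a smooth symbol as $a(x,\omega)=\sum_\zeta e^{i\zeta\cdot x}\,\hat a_\zeta(\omega)$. Integration by parts in $x$ shows that
$$\|a\|_*:=\sum_{\zeta\in\mathbb Z^3}\sup_{S^2}|\hat a_\zeta|<\infty.$$
The quantization of each term is a Fourier multiplier followed by multiplication by $e^{i\zeta\cdot x}$. Hence $\|\operatorname{Op}(a)\|_{L^2\to L^2}\le\|a\|_*$. Thus both sides of (1) are linear in $a$ and bounded by $\|a\|_*$, uniformly in $\lambda$.

By discarding large $\zeta$ and applying fact 5 to the finitely many remaining functions $\hat a_\zeta$, we can approximate $a$ in the norm $\|\cdot\|_*$ by finite linear combinations of $1,a_1,a_2,\dots$. Therefore (1) holds for $a$. ∎

## References

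[D] W. Duke, *Hyperbolic distribution problems and half-integral weight Maass forms*, Invent. Math. 92 (1988), 73–90.

[EMV] J. Ellenberg, Ph. Michel and A. Venkatesh, *Linnik's ergodic method and the distribution of integer points on spheres*, in Automorphic Representations and L-functions, Tata Inst. Fund. Res., 2013, 119–185. arXiv:1001.0897.

[HW] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, Oxford University Press.

[I] H. Iwaniec, *Fourier coefficients of modular forms of half-integral weight*, Invent. Math. 87 (1987), 385–401.

[KR] P. Kurlberg and L. Rosenzweig, *Scarred eigenstates for arithmetic toral point scatterers*, Comm. Math. Phys. 349 (2017), 329–360. arXiv:1508.02978.

[KU] P. Kurlberg and H. Ueberschär, *Quantum ergodicity for point scatterers on arithmetic tori*, Geom. Funct. Anal. 24 (2014), 1565–1590. arXiv:1311.1396.

[Se] J.-P. Serre, *A Course in Arithmetic*, Springer, 1973.

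[Si] C. L. Siegel, *Über die Classenzahl quadratischer Zahlkörper*, Acta Arith. 1 (1935), 83–86.

[SW] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.

[Y1] N. Yesha, *Eigenfunction statistics for a point scatterer on a three-dimensional torus*, Ann. Henri Poincaré 14 (2013), 1801–1836. arXiv:1207.4696.

[Y2] N. Yesha, *Quantum ergodicity for a point scatterer on the three-dimensional torus*, Ann. Henri Poincaré 16 (2015), 1–14. arXiv:1305.5952.
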